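\documentclass[oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\B}{\square}
\newcommand{\Bp}{\square^{+}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Iff}{\Leftrightarrow}
\newcommand{\IQC}{\mathsf{IQC}}
\newcommand{\QS}{\mathsf{QS4}}
\newcommand{\QGrz}{\mathsf{QGrz}}
\newcommand{\QGL}{\mathsf{QGL}}
\newcommand{\QI}{\mathsf{Q^{+}IPC}}
\newcommand{\QG}{\mathsf{Q^{+}Grz}}
\newcommand{\Cas}{\mathsf{Cas}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\BF}{\mathsf{BF}}
\newcommand{\LD}{\mathsf{L}_{\Delta}}
\newcommand{\MD}{\mathsf{M}_{\Delta}}
\newcommand{\ND}{\mathsf{N}_{\Delta}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
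\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\begin{document}

\title{Predicate intuitionistic and modal logics embedding into provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili, Brantley, and Ilin proved that, in the presence of Casari's formula, the G\"odel and splitting translations embed the one-variable fragments of intuitionistic logic and of Grzegorczyk's logic faithfully into that of the G\"odel--L\"ob logic. We remove the restriction to one variable and obtain faithful embeddings $\QI\to\QG\to\QGL$ of the full predicate logics. The embeddings survive the addition of the constant domain axiom and of arbitrary axioms without $\vee$ and $\exists$. Two counterexamples mark the limits of the result. Without Casari's formula, the G\"odel translation of $\IQC$ into $\QGrz$ is not faithful, which settles an open problem. There is also a finitely axiomatizable extension of $\QI$ that has no modal companion at all.
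\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Propositional case}

Two translations lead from the intuitionistic calculus $\mathsf{IPC}$ to the G\"odel--L\"ob logic $\mathsf{GL}$. The G\"odel translation $(-)^t$ puts a box in front of atoms and implications, and takes us to Grzegorczyk's logic $\mathsf{Grz}$. The splitting translation $(-)^s$ then reads each $\B A$ as $\Bp A:=A\wedge\B A$. By the work of McKinsey and Tarski, Grzegorczyk, Goldblatt, Boolos, and Kuznetsov and Muravitsky (see \cite[\S 3.9]{CZ97} and \cite{Boo93}),
\[
\mathsf{IPC}\vdash\varphi \text{ iff } \mathsf{Grz}\vdash\varphi^t,
\qquad\qquad
\mathsf{Grz}\vdash A \text{ iff } \mathsf{GL}\vdash A^s.
\]
Through Solovay's theorem \cite{Sol76}, these equivalences explain the intuitionistic connectives in terms of provability in Peano Arithmetic. We write $\varphi^{ts}$ for $(\varphi^t)^s$.

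\subsection{Monadic case}

With quantifiers, the composite translation proves more than intuitionistic logic does. Namely, it proves \emph{Casari's formula}
\[
\Cas:\quad \forall x\big((P(x)\to\forall yP(y))\to\forall yP(y)\big)\to\forall xP(x).
\]
Let $\mathsf{M^+IPC}$ and $\mathsf{M^+Grz}$ be the monadic (one-variable) versions of $\mathsf{IPC}$ and $\mathsf{Grz}$, extended by the one-variable form of $\Cas$ and of $\Cas^t$, respectively. Let $\mathsf{MGL}$ be the monadic version of $\mathsf{GL}$. Confirming a conjecture of Esakia, Bezhanishvili, Brantley, and Ilin \cite[Thm.~4.12]{BBI23} proved that
\begin{equation}\label{eq:monadic}
\mathsf{M^{+}IPC}\vdash\varphi \text{ iff } \mathsf{M^{+}Grz}\vdash\varphi^t \text{ iff } \mathsf{MGL}\vdash\varphi^{ts}.
\end{equation}
Their proof rests on the finite model property of the three logics.

Later work has stayed within one variable. Bezhanishvili and Khan proved the finite model property of monadic $\mathsf{Grz}$ \cite{BK24}, and studied extensions of $\mathsf{M^+Grz}$ and $\mathsf{MGL}$ by the Barcan formula and by bounds on depth \cite{BK25}. Bezhanishvili and Carai showed that monadic intuitionistic logic has no greatest modal companion \cite{BC24}, while $\mathsf{M^+Grz}$ is the greatest modal companion of $\mathsf{M^+IPC}$ \cite{BC25b}.

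\subsection{Predicate case}

Let $\IQC$, $\QS$, $\QGrz$, and $\QGL$ be the predicate versions of $\mathsf{IPC}$, $\mathsf{S4}$, $\mathsf{Grz}$, and $\mathsf{GL}$. Rasiowa and Sikorski \cite{RS63} showed that the G\"odel translation of $\IQC$ into $\QS$ is faithful. Pankratyev claimed in 1989 that the same holds for $\QGrz$. His argument has been questioned (see \cite[\S 1]{BC24}), and the problem is listed as open in \cite[\S 1.2]{BBI23} and \cite[\S 1]{BC25a}. To our knowledge, it has also been open whether every superintuitionistic predicate logic has a modal companion (cf.\ \cite[Rem.~2.11.13]{GSS09} and \cite[\S 3]{BC24}).

Esakia \cite{Esa98} proposed to amend $\IQC$ by $\Cas$, as the amended calculus is still sound under the provability interpretation; see also \cite{EJP00}. We put
\[
\QI=\IQC+\Cas \qquad\text{and}\qquad \QG=\QGrz+\Cas^t.
\]
The question is whether this one axiom accounts for everything that $\QGL$ proves about translated formulas when any number of variables and predicates of any arity are allowed. The method of \cite{BBI23} is not available here, because $\QGL$ is not even Kripke complete \cite{Mon84}.

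\subsection{Main contribution and organization}

We answer this question affirmatively.

\begin{theorem*}
For all intuitionistic predicate formulas $\varphi$ and all modal predicate formulas $A$:
\begin{enumerate}
\item $\QI\vdash\varphi$ iff $\QG\vdash\varphi^t$ iff $\QGL\vdash\varphi^{ts}$.
\item $\QG\vdash A$ iff $\QGL\vdash A^s$.
\end{enumerate}
Both statements remain true when $\Delta$, $\Delta^t$, and $\Delta^{ts}$ are added to the three logics, provided each member of $\Delta$ either contains neither $\vee$ nor $\exists$ or is the constant domain axiom.
\end{theorem*}

The one-variable case of (1) is \eqref{eq:monadic}, and the last sentence covers a continuum of logics (Remark~\ref{rem:scope}). We also show that neither Casari's formula nor the restriction on $\Delta$ can be dropped. There is a sentence $\chi$ in two variables with $\QGrz\vdash\chi^t$ and $\IQC\nvdash\chi$ (Theorem~\ref{thm:QGrz}), and there is a finitely axiomatizable logic between $\QI$ and classical logic with no modal companion (Theorem~\ref{thm:nocompanion}). Thus both open problems mentioned above have negative answers.

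The proof of the main theorem is syntactic. We interpret $\QGL$ inside $\QI$ and inside $\QG$ by adapting the translation of Flagg and Friedman \cite{FF86} from $\QS$ to $\IQC$. The use of relativized double negations indexed by a finite set of formulas is theirs. The new ingredients are a clause that makes the box irreflexive, and the use of $\Cas$ to verify L\"ob's axiom and to recover the reflexive box. Inou\'e \cite{Ino92} showed that the Flagg--Friedman translation is not faithful. This does not affect us, since we prove every property of our interpretation that we use.

Section~\ref{sec:logics} fixes the terminology. Section~\ref{sec:translations} treats the two translations and gives the first counterexample. Section~\ref{sec:amended} draws the consequences of $\Cas$ that we need and reduces the main theorem to a faithfulness statement, which is proved in Section~\ref{sec:interpretation}. Section~\ref{sec:nocompanion} gives the second counterexample. For background we refer to \cite{CZ97} on propositional logics and to \cite{GSS09} on predicate logics.

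\section{Predicate logics}\label{sec:logics}

This section collects the definitions and the few semantic facts that we rely on.

\subsection{Superintuitionistic predicate logics}

\emph{Intuitionistic formulas} are built by $\bot,\wedge,\vee,\to,\forall,\exists$ from variables and predicate letters of all arities $n\ge0$. There are no function symbols and no equality, and $\neg\varphi$ stands for $\varphi\to\bot$. We identify formulas that differ only in the names of bound variables. A \emph{substitution} replaces each $P(\bar x)$ by a formula $\psi_P(\bar x)$, which may have further free variables as parameters; bound variables are renamed to avoid capture.

\begin{defn}
A \emph{superintuitionistic predicate logic} is a set of intuitionistic formulas that contains $\IQC$ and is closed under modus ponens, generalization, and substitution. The least logic containing a logic $\mathsf L$ and a set $\Delta$ is denoted by $\mathsf L+\Delta$.
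\end{defn}

Every theorem of $\IQC+\Delta$ can be derived from substitution instances of the axioms without the substitution rule. The same is true of the modal logics below.

A \emph{Kripke model} consists of a quasi-order $(W,\le)$, nonempty domains $D_w$ with $D_w\subseteq D_v$ for $w\le v$, and an interpretation of the predicate letters on each $D_w$. In an \emph{intuitionistic} model, true atoms stay true along $\le$, and forcing is defined as usual. Such models are sound for $\IQC$. If all domains are equal, they are also sound for the \emph{constant domain axiom}
\[
\CD:\quad\forall x(P(x)\vee q)\to\forall xP(x)\vee q.
\]

\begin{lem}[see \cite{Ono87}]\label{lem:noetherian}
All instances of $\Cas$ hold in an intuitionistic model based on a poset without infinite strictly ascending chains.
\end{lem}

\begin{proof}
Let $w\nvDash\forall x\psi$, and let $v\ge w$ be maximal with $v\nvDash\forall x\psi$. Then $v\nvDash\psi(a)$ for some $a\in D_v$, and so $v\vDash\psi(a)\to\forall x\psi$. Hence $w$ does not force the antecedent of $\Cas$.
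\end{proof}

\subsection{Modal predicate logics}

\emph{Modal formulas} may also contain $\B$.

\begin{defn}
A \emph{modal predicate logic} is a set of modal formulas that contains the classical predicate calculus and $\B(p\to q)\to(\B p\to\B q)$, and is closed under modus ponens, generalization, necessitation, and substitution. For a propositional modal logic $\mathsf L$, the least modal predicate logic containing $\mathsf L$ is denoted by $\mathsf{QL}$.
\end{defn}

Thus $\QGrz=\QS+\big(\B(\B(p\to\B p)\to p)\to p\big)$, and $\QGL$ is axiomatized by \emph{L\"ob's axiom} $\B(\B p\to p)\to\B p$. The logic $\QGL$ proves $\B p\to\B\B p$ and is closed under \emph{L\"ob's rule}: from $\B A\to A$ infer $A$. Every modal predicate logic proves $\B\forall xA\to\forall x\B A$, so $\QS\vdash\B\forall x\B A\leftrightarrow\B\forall xA$. The \emph{Barcan formula}
\[
\BF:\quad\forall x\B P(x)\to\B\forall xP(x)
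\]
is assumed only where we say so. In a Kripke model, the connectives and quantifiers of a modal formula are evaluated classically at each $w$ over $D_w$, and $\B$ ranges over the worlds $v\ge w$.

\begin{theorem}\label{thm:standard}
\begin{enumerate}
\item[]
\item \textup{(See \cite{CZ97}.)} $\mathsf{Grz}$ proves every propositional formula that is valid on all finite posets.
\item \textup{(See \cite[Ch.~15]{HC96} or \cite[Ch.~6]{GSS09}.)} Let $\mathsf M\supseteq\QS$ be a modal predicate logic and $A$ a sentence with $\mathsf M\nvdash A$. Then there is a Kripke model in which $A$ fails at some world, while all theorems of $\mathsf M$ hold at every world $w$ under every assignment in $D_w$.
\end{enumerate}
\end{theorem}

\section{The G\"odel and splitting translations in the predicate setting}\label{sec:translations}

Here we record the soundness of the two translations and show that the G\"odel translation of $\IQC$ into $\QGrz$ is not faithful.

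\subsection{G\"odel translation}

Call a modal formula $U$ \emph{open} if $\QS\vdash U\leftrightarrow\B U$. We put
\[
U\To V:=\B(U\to V),\qquad U\Iff V:=(U\To V)\wedge(V\To U),\qquad \Pi x\,U:=\B\forall xU.
\]
The open formulas include $\bot$ and all $\B A$, and they are closed under $\wedge,\vee,\To,\Pi,\exists$. The \emph{G\"odel translation} $\varphi^t$ is obtained from $\varphi$ by replacing each atom $P(\bar x)$ by $\B P(\bar x)$, each $\to$ by $\To$, and each $\forall$ by $\Pi$. It is always open. A logic $\mathsf M\supseteq\QS$ is a \emph{modal companion} of $\mathsf L$ if $\mathsf L=\{\varphi\mid\mathsf M\vdash\varphi^t\}$.

\begin{lem}\label{lem:transfer}
Let $\mathsf M\supseteq\QS+\Delta^t$ be a modal predicate logic, and let $\IQC+\Delta\vdash\varphi$. Then $\mathsf M\vdash\varphi^t$. Moreover, $\mathsf M$ proves each formula obtained from $\varphi$ by replacing $\to,\forall$ by $\To,\Pi$ and substituting open formulas for the predicate letters.
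\end{lem}

\begin{proof}
The translations of the axioms of $\IQC$ are provable in $\QS$ \cite{RS63}. Since translations are open, the translation of an instance $\delta(\bar\psi)$ of $\delta\in\Delta$ is equivalent to the instance $\delta^t(\bar\psi^t)$ of $\delta^t$. Also, $\mathsf M$ is closed under modus ponens for $\To$ and generalization for $\Pi$. This gives the first claim. For the second, substitute the open formulas into $\varphi^t$ and use $\B U\leftrightarrow U$.
\end{proof}

In other words, inside $\mathsf M$ we may reason about open formulas by the axioms and rules of $\IQC+\Delta$.

\begin{theorem}\label{thm:QGrz}
$\QGrz$ is not a modal companion of $\IQC$.
\end{theorem}

\begin{proof}
Let $\alpha=\forall x(P(x)\to Q(x))$ and $\beta=\forall y(Q(y)\to P(y))$, and let
\[
\chi=\Big(\forall x\forall y\big(P(x)\wedge Q(y)\to Q(x)\vee P(y)\big)\wedge(\alpha\leftrightarrow\beta)\Big)\to\alpha.
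\]

We first show that $\QGrz\vdash\chi^t$. Put $A=\forall x(\B P(x)\to\B Q(x))$ and $B=\forall y(\B Q(y)\to\B P(y))$. Classically, $A\vee B$ is equivalent to $\forall x\forall y(\B P(x)\wedge\B Q(y)\to\B Q(x)\vee\B P(y))$. Using $\B\forall x\B C\leftrightarrow\B\forall xC$, we see that $\chi^t$ is equivalent in $\QS$ to the necessitation of
\[
\B(A\vee B)\wedge\B(\B A\leftrightarrow\B B)\to\B A.
\]
By Theorem~\ref{thm:standard}(1), it is enough to check this formula on finite posets, treating $A$ and $B$ as letters. Suppose it fails at $w$, and let $v\ge w$ be maximal with $v\nvDash\B A$. Then $v$ is also maximal with $v\nvDash\B B$. By maximality, $v\nvDash A$ and $v\nvDash B$, contradicting $w\vDash\B(A\vee B)$.

Next we show that $\IQC\nvdash\chi$. Take the poset $(\NN,\le)$ with constant domain $\NN$. For even $n$ put
\[
w\vDash P(n)\text{ iff }w\ge n,\qquad w\vDash Q(n)\text{ iff }w>n,
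\]
and for odd $n$ interchange $P$ and $Q$. A world $w$ forces $P(n)$ but not $Q(n)$ iff $n=w$ is even, and it forces $Q(n)$ but not $P(n)$ iff $n=w$ is odd. These cannot both occur at one world, so the first conjunct in $\chi$ is forced everywhere. Each of them occurs above every world, so $\alpha$ and $\beta$ are forced nowhere. Therefore $0\vDash\alpha\leftrightarrow\beta$ and $0\nvDash\chi$.
\end{proof}

Two variables are necessary, since the translation is faithful on one-variable formulas (see \cite[\S 3.1]{BBI23} and \cite{BK24}).

\subsection{Splitting translation}

For a modal predicate formula $A$, the formula $A^s$ is obtained by replacing $\B$ by $\Bp$ throughout.

\begin{lem}\label{lem:splitting}
If $\mathsf N\supseteq\QGL$ is a modal predicate logic, then $\{A\mid\mathsf N\vdash A^s\}$ is a modal predicate logic containing $\QGrz$.
\end{lem}

\begin{proof}
The translation commutes with the classical connectives, the quantifiers, and substitution, and $\mathsf N\vdash A^s$ implies $\mathsf N\vdash\Bp A^s$. The axioms of $\mathsf{Grz}$ are covered by the propositional embedding.
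\end{proof}

The next lemma is the reason for Esakia's amendment. Its monadic version is proved semantically in \cite[\S 3.2]{BBI23}.

\begin{lem}\label{lem:casGL}
$\QGL\vdash\Cas^{ts}$.
\end{lem}

\begin{proof}
We have $\Cas^{ts}=\Bp(H\to G)$, where
\[
U(x)=\Bp P(x),\qquad G=\Bp\forall xU(x),\qquad H=\Bp\forall x\Bp\big(\Bp(U(x)\to G)\to G\big).
\]
Reason in $\QGL$, and assume $H$ and $\B G$. If $\neg U(x)$ for some $x$, then $\Bp(U(x)\to G)$, so $H$ gives $G$ and hence $U(x)$, a contradiction. Thus $\forall xU(x)$, which together with $\B G$ gives $G$. This proves $H\wedge\B G\to G$. Since $H\to\B H$ is provable, so is $\B(H\to G)\to(H\to G)$. Now apply L\"ob's rule and necessitation.
\end{proof}

\begin{lem}\label{lem:barcan}
$\QGL+\CD^{ts}=\QGL+\BF$.
\end{lem}

\begin{proof}
Apart from an initial $\Bp$, the formula $\CD^{ts}$ is
\[
\Bp\forall x(\Bp P(x)\vee\Bp q)\to\Bp\forall x\Bp P(x)\vee\Bp q.
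\]
Its antecedent classically implies $\forall x\Bp P(x)\vee\Bp q$. Also, $\forall x\Bp P(x)$ implies $\forall x\B\Bp P(x)$, and so $\B\forall x\Bp P(x)$ by $\BF$. Thus $\QGL+\BF\vdash\CD^{ts}$.

Conversely, write $B$ for the sentence $\BF$. Reason in $\QGL+\CD^{ts}$, and assume $\B B$ and $\neg B$. Then $\forall x\B P(x)$, so $\forall x\Bp(B\to P(x))$. As $\B\Bp B$ also holds, we get $\Bp\forall x\big(\Bp(B\to P(x))\vee\Bp B\big)$. Since $\Bp B$ is false, $\CD^{ts}$ yields $\B\forall x(B\to P(x))$. With $\B B$ this gives $\B\forall xP(x)$, contradicting $\neg B$. So $\B B\to B$ is provable, and L\"ob's rule applies.
\end{proof}

\section{The logics $\QI$ and $\QG$}\label{sec:amended}

We now put Casari's formula in the form in which we use it, and reduce the main theorem to the result of the next section.

\subsection{$\QI$}

For intuitionistic formulas $\varepsilon$ and $\varphi$, let $j_\varepsilon\varphi=(\varphi\to\varepsilon)\to\varepsilon$. The following familiar theorems of $\IQC$, in which $x$ is not free in $\varepsilon$, will be used without comment:
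\begin{gather*}
\varphi\to j_\varepsilon\varphi,\qquad
\varepsilon\to j_\varepsilon\varphi,\qquad
(\varphi\to j_\varepsilon\psi)\to(j_\varepsilon\varphi\to j_\varepsilon\psi),\qquad
j_\varepsilon(\varphi\vee(\varphi\to\varepsilon)),\\
j_\varepsilon\bot\leftrightarrow\varepsilon,\qquad
j_\varepsilon\varepsilon\leftrightarrow\varepsilon,\qquad
j_\varepsilon(\varphi\vee\varepsilon)\leftrightarrow j_\varepsilon\varphi,\qquad
j_\varepsilon(\varphi\wedge\psi)\leftrightarrow j_\varepsilon\varphi\wedge j_\varepsilon\psi,\\
j_\varepsilon(j_\varepsilon\varphi\vee j_\varepsilon\psi)\leftrightarrow j_\varepsilon(\varphi\vee\psi),\qquad
j_\varepsilon\exists x\,j_\varepsilon\varphi\leftrightarrow j_\varepsilon\exists x\varphi.
\end{gather*}
Casari's formula yields a relativized form of Kuroda's double negation shift (cf.\ \cite{Esa98,EJP00}).

\begin{lem}[Shift]\label{lem:shift}
If no variable of the tuples $\bar y_1,\dots,\bar y_k$ is free in $\varepsilon$, then
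\[
\QI\vdash\bigwedge_{i=1}^k\forall\bar y_i\,j_\varepsilon\varphi_i\to j_\varepsilon\bigwedge_{i=1}^k\forall\bar y_i(\varphi_i\vee\varepsilon).
\]
\end{lem}

\begin{proof}
As $j_\varepsilon$ commutes with $\wedge$, we may take $k=1$. Consider first a single variable $y$, and put $\gamma=\forall y(\varphi\vee\varepsilon)$. Assume $\forall y\,j_\varepsilon\varphi$ and $\gamma\to\varepsilon$. For any $y$, from $(\varphi\vee\varepsilon)\to\gamma$ we get $\varphi\to\varepsilon$, then $\varepsilon$, and then $\gamma$. So $\Cas$, applied to $\varphi\vee\varepsilon$, gives $\gamma$ and hence $\varepsilon$. This proves $\forall y\,j_\varepsilon\varphi\to j_\varepsilon\gamma$. For a longer tuple, apply this to one quantifier at a time, starting with the innermost, and use that $\forall\bar z(\varphi\vee\varepsilon)\vee\varepsilon$ is equivalent to $\forall\bar z(\varphi\vee\varepsilon)$. The case of the empty tuple is trivial.
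\end{proof}

\subsection{$\QG$}

For open $E$ and $U$ we likewise write $j_EU=(U\To E)\To E$. By Lemma~\ref{lem:transfer}, the laws above and Lemma~\ref{lem:shift} hold for open formulas in $\QG$. For open $E$ and an arbitrary modal formula $A$, put
\[
h_E(A)=j_E\B(A\vee E).
\]

\begin{lem}\label{lem:h}
For open $E$ and all modal formulas $A$ and $B$, the logic $\QG$ proves:
\begin{enumerate}
\item $h_E(\bot)\leftrightarrow E$;
\item $h_E(A\to B)\leftrightarrow(h_E(A)\To h_E(B))$;
\item $h_E(\forall xA)\leftrightarrow\Pi x\,h_E(A)$, if $x$ is not free in $E$;
\item $h_E(\B A)\leftrightarrow j_E\B A$;
\item $\B A\to h_E(A)$ and $h_{\B A}(A)\leftrightarrow\B A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The left side is equivalent to $j_EE$.

(2) By Theorem~\ref{thm:standard}(1), we may work on a finite poset, with $E$ an upset and $A,B$ arbitrary subsets. Let $m(w)$ be the set of those $v\ge w$ that are maximal in the complement of $E$. Each point outside $E$ lies below a maximal one. Therefore, for an upset $U$, we have $w\vDash j_EU$ iff $m(w)\subseteq U$. At a point of $m(w)$, the formula $\B(A\vee E)$ holds iff $A$ does. Thus
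\[
w\vDash h_E(A)\quad\text{iff}\quad m(w)\subseteq A.
\]
The implication from left to right follows because $m(v)\subseteq m(w)$ for $v\ge w$. The converse follows because $m(v)=\{v\}$ for $v\in m(w)$.

(3) The left side is open, does not contain $x$ free, and implies $h_E(A)$. So it implies the right side. By Lemma~\ref{lem:shift}, the right side implies $j_E\Pi x(\B(A\vee E)\vee E)$. The formula under $j_E$ implies $\B\forall x(A\vee E)$, which classically is $\B(\forall xA\vee E)$.

(4) As $\B A\vee E$ is open, the left side is equivalent to $j_E(\B A\vee E)$.

(5) The implication is clear. Since $\B(A\vee\B A)\leftrightarrow\B A$, the formula $h_{\B A}(A)$ is equivalent to $j_{\B A}\B A$, and so to $\B A$.
\end{proof}

\subsection{The translations $\QI\to\QG\to\QGL$}

\begin{defn}
A set $\Delta$ of intuitionistic formulas is \emph{permissible} if each of its members either contains neither $\vee$ nor $\exists$ or is $\CD$. We put
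\[
\LD=\QI+\Delta,\qquad\MD=\QG+\Delta^t,\qquad\ND=\QGL+\Delta^{ts}.
\]
\end{defn}

The proof of the main theorem quotes Theorem~\ref{thm:faithful}, which is proved independently in the next section.

\begin{theorem}\label{thm:main}
Let $\Delta$ be permissible, $\varphi$ an intuitionistic formula, and $A$ a modal formula.
\begin{enumerate}
\item $\LD\vdash\varphi$ iff $\MD\vdash\varphi^t$ iff $\ND\vdash\varphi^{ts}$.
\item $\MD\vdash A$ iff $\ND\vdash A^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer}, $\LD\vdash\varphi$ implies $\MD\vdash\varphi^t$. By Lemmas~\ref{lem:splitting} and~\ref{lem:casGL}, $\MD\vdash A$ implies $\ND\vdash A^s$. By Theorem~\ref{thm:faithful}, $\ND\vdash\varphi^{ts}$ implies $\LD\vdash\varphi$, and $\ND\vdash A^s$ implies $\MD\vdash A$.
\end{proof}

Taking $\Delta=\{\CD\}$ and using Lemma~\ref{lem:barcan}, we obtain the version for constant domains.

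\begin{cor}
$\QI+\CD\vdash\varphi$ iff $\QGL+\BF\vdash\varphi^{ts}$.
\end{cor}

\begin{remark}\label{rem:scope}
\begin{enumerate}
\item[]
\item The logics $\mathsf{M^+IPC}$, $\mathsf{M^+Grz}$, and $\mathsf{MGL}$ axiomatize the one-variable fragments of $\QI$, $\QG$, and $\QGL$ (see \cite[Rem.~5.19]{BBI23} and \cite[\S 8]{BK24}). Under these identifications, \eqref{eq:monadic} is the restriction of Theorem~\ref{thm:main}(1) to $\Delta=\varnothing$ and one variable.
\item The propositional formulas without $\vee$ axiomatize exactly the cofinal subframe logics, of which there is a continuum \cite[\S 11.3]{CZ97}. They include the logic of weak excluded middle, Dummett's logic, and the logics of bounded depth and of bounded width. Distinct such logics give distinct $\LD$, since erasing all quantifiers and variables turns a derivation in $\LD$ into one in $\mathsf{IPC}+\Delta$.
\item Unlike $\mathsf{MGL}$ \cite{Jap90}, the logic $\QGL$ is arithmetically sound but not arithmetically complete \cite{Mon84}. Theorem~\ref{thm:main} concerns derivability in $\QGL$, and we make no claim of arithmetical completeness.
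\end{enumerate}
\end{remark}

\section{An interpretation of $\QGL$ in $\QI$ and $\QG$}\label{sec:interpretation}

Fix a permissible set $\Delta$. We interpret $\ND$ in $\LD$ and in $\MD$ by a single construction. Accordingly, we work in one of two settings.
\begin{itemize}
\item In the \emph{intuitionistic setting}, a \emph{proposition} is an intuitionistic formula, $\vdash$ is provability in $\LD$, and $\To,\Iff,\Pi$ stand for $\to,\leftrightarrow,\forall$.
\item In the \emph{modal setting}, a \emph{proposition} is an open formula, $\vdash$ is provability in $\MD$, and $\To,\Iff,\Pi$ are as in Section~\ref{sec:translations}.
\end{itemize}
Propositions may have free variables. By Lemma~\ref{lem:transfer}, in both settings they obey the axioms and rules of $\LD$ with respect to $\bot,\wedge,\vee,\To,\Pi,\exists$. Arguments below that begin with ``assume'' are intuitionistic deductions in these connectives.

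\subsection{The construction}

Fix a finite list $\Gamma$ of propositions $C_1(\bar y_1),\dots,C_k(\bar y_k)$, with all free variables displayed, one of which is $\bot$. A \emph{$\Gamma$-instance} is a proposition $C_i(\bar z)$, where $\bar z$ is any tuple of variables of the right length, possibly with repetitions.

\begin{defn}\label{def:interpretation}
By recursion on the length of a modal formula $A$, we define a proposition $A^E$ for every proposition $E$, together with the proposition
\[
[A]=\bigwedge_{i=1}^k\Pi\bar y_i\,A^{C_i(\bar y_i)},
\]
in which the variables $\bar y_i$ are chosen not to be free in $A$. If $A$ is an atom $P(\bar x)$, then $A^E=j_EA$ in the intuitionistic setting and $A^E=h_E(A)$ in the modal setting. Further,
\begin{align*}
\bot^E&=E, & (A\to B)^E&=A^E\To B^E,\\
(A\wedge B)^E&=A^E\wedge B^E, & (A\vee B)^E&=j_E(A^E\vee B^E),\\
(\forall xA)^E&=\Pi x\,A^E, & (\exists xA)^E&=j_E\exists x\,A^E,\\
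(\B A)^E&=j_E(E\To[A]).
\end{align*}
In the quantifier clauses, $x$ is chosen not to be free in $E$.
\end{defn}

An induction on $A$ shows that each free variable of $A^E$ is free in $A$ or in $E$, that each free variable of $[A]$ is free in $A$, and that
\begin{equation}\label{eq:subst}
(A^E)\sigma=(A\sigma)^{E\sigma}\qquad\text{and}\qquad[A]\sigma=[A\sigma]
\end{equation}
for every substitution $\sigma$ of variables for free variables. We abbreviate $A^{C_i(\bar y_i)}$ to $A^{C_i}$, and always take the $\bar y_i$ distinct from all other variables in use.

\begin{remark}
The following picture motivates the definition and is not used in the proofs. In a finite Kripke model, select the worlds that are maximal outside some $\Gamma$-instance. Then $A^E$ says that $A$ holds at the maximal worlds outside $E$, and $[A]$ says that $A$ holds at all selected worlds, in both cases from the current world upward. Flagg and Friedman \cite{FF86} translate $\B A$ by what is here $j_E[A]$, which gives a reflexive box. Seen from a maximal world outside $E$, the proposition $E$ holds exactly at the strictly later worlds. So inserting the hypothesis $E$ makes the box irreflexive.
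\end{remark}

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem:basic}
Let $A,B$ be modal formulas and $E,F$ propositions.
\begin{enumerate}
\item $\vdash j_EA^E\To A^E$. In particular, $\vdash E\To A^E$.
\item $\vdash(E\Iff F)\To(A^E\Iff A^F)$.
\item If $E$ is a $\Gamma$-instance, then $\vdash[A]\To A^E$.
\item The following are provable:
\[
[A\wedge B]\Iff[A]\wedge[B],\qquad[\forall xA]\Iff\Pi x[A],\qquad[A\to B]\To([A]\To[B]),\qquad[A]\To[\B A].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The propositions $U$ with $\vdash j_EU\To U$ include $E$ and every $j_EV$. They are closed under $\wedge$, under $V\To(-)$, and under $\Pi x$ for $x$ not free in $E$. So the claim follows by induction on $A$.

(2) We use induction on $A$, with bound variables chosen not free in $E$ or $F$. For an atom in the modal setting, the claim is an instance of the replacement theorem of $\mathsf{S4}$, because $E\Iff F$ is equivalent to $\B(E\leftrightarrow F)$. All other cases follow from intuitionistic replacement of equivalents. In the case of $\B A$, note that $[A]$ does not depend on $E$.

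(3) Instantiate $\Pi\bar y_i$ and use \eqref{eq:subst}.

(4) The first three are immediate from the definition. For the last, $[A]$ implies $C_i\To[A]$ and hence $(\B A)^{C_i}$, and $\bar y_i$ is not free in $[A]$.
\end{proof}

The next two lemmas are the core of the proof. Both depend on Casari's formula.

\begin{lem}\label{lem:lob}
$\vdash[\B A\to A]\To[A]$.
\end{lem}

\begin{proof}
Put $G=[A]$ and assume $[\B A\to A]$. We claim that $j_GA^{C_i}$ holds for each $i$. To see this, assume $A^{C_i}\To G$. By Lemma~\ref{lem:basic}(1) we have $C_i\To A^{C_i}$, so $C_i\To G$. This gives $j_{C_i}(C_i\To G)$, which is $(\B A)^{C_i}$. From $[\B A\to A]$ we then get $A^{C_i}$, and hence $G$. This proves the claim.

Generalizing over the $\bar y_i$ and applying Lemma~\ref{lem:shift}, we obtain
\[
j_G\bigwedge_i\Pi\bar y_i(A^{C_i}\vee G).
\]
Since $G\To A^{C_i}$, the proposition under $j_G$ implies $G$. Thus $j_GG$, and so $G$.
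\end{proof}

\begin{lem}\label{lem:reflexive}
If $E$ is a $\Gamma$-instance, then $\vdash(\Bp A)^E\Iff j_E[A]$.
\end{lem}

\begin{proof}
We have $(\Bp A)^E=A^E\wedge j_E(E\To[A])$. This follows from $[A]$ by Lemma~\ref{lem:basic}(3), and hence from $j_E[A]$ by Lemma~\ref{lem:basic}(1).

For the converse, we first show that for every proposition $C$,
\begin{equation}\label{eq:compare}
\vdash A^E\wedge(E\To A^C)\To j_EA^C.
\end{equation}
Assume $A^E$, $E\To A^C$, and $A^C\To E$. We must derive $E$. For this it is enough to derive $A^C$, and by Lemma~\ref{lem:basic}(1) it is enough to derive $j_CA^C$. So assume also $A^C\To C$. As $C\To A^C$ is provable, the propositions $E$, $A^C$, and $C$ are now equivalent. By Lemma~\ref{lem:basic}(2), $A^E$ yields $A^C$, and hence $C$. This proves \eqref{eq:compare}.

Now assume $A^E$ and $E\To[A]$. For each $i$ we have $E\To A^{C_i}$, so $j_EA^{C_i}$ by \eqref{eq:compare}. Generalization and Lemma~\ref{lem:shift} give
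\[
j_E\bigwedge_i\Pi\bar y_i(A^{C_i}\vee E).
\]
Using $E\To A^{C_i}$ once more, we get $j_E[A]$. Since this conclusion begins with $j_E$, the assumption $E\To[A]$ may be weakened to $j_E(E\To[A])$.
\end{proof}

\begin{defn}
A modal formula $A$ is \emph{persistent} if $\vdash A^E\Iff j_E[A]$ for every $\Gamma$-instance $E$.
\end{defn}

\begin{lem}\label{lem:persistent}
\begin{enumerate}
\item[]
\item $\bot$ is persistent, and $\vdash[\bot]\Iff\bot$.
\item $\Bp A$ is persistent, and $\vdash[\Bp A]\Iff[A]$.
\item If $A$ and $B$ are persistent, then so is $A\wedge B$, and $\vdash[A\to B]\Iff([A]\To[B])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\bot$ belongs to $\Gamma$, it is a conjunct of $[\bot]$. Also $\bot^E=E$, which is equivalent to $j_E\bot$.

(2) The equivalence follows from Lemma~\ref{lem:basic}(4), and persistence then follows from Lemma~\ref{lem:reflexive}.

(3) The first claim holds because $(-)^E$, $j_E$, and $[-]$ commute with $\wedge$. One half of the equivalence is in Lemma~\ref{lem:basic}(4). For the other, $[A]\To[B]$ implies $j_{C_i}[A]\To j_{C_i}[B]$, which by persistence is equivalent to $(A\to B)^{C_i}$. Now generalize over the $\bar y_i$.
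\end{proof}

\subsection{Soundness of the construction}

\begin{theorem}\label{thm:sound}
In either setting and for every choice of $\Gamma$, if $\ND\vdash A$, then $\vdash[A]$.
\end{theorem}

\begin{proof}
If $\CD\in\Delta$, we replace the axiom $\CD^{ts}$ by $\BF$, using Lemma~\ref{lem:barcan}. We argue by induction on a derivation from substitution instances of the axioms. Modus ponens, generalization, and necessitation are handled by Lemma~\ref{lem:basic}(4). For an axiom $A$ it suffices to prove $\vdash A^E$ for all $E$, and this is what we do in the first four cases.

\smallskip
\noindent\underline{Classical axioms}: On the connectives and quantifiers, $(-)^E$ is the G\"odel--Gentzen negative translation with $E$ in the role of $\bot$. That translation is sound over minimal logic \cite[\S 2.3]{TvD88}, where $\bot$ is an arbitrary proposition. The verification of the axiom schemes uses only two properties of the translated formulas. The first is $\vdash j_EB^E\To B^E$, which is Lemma~\ref{lem:basic}(1). The second is that $(-)^E$ commutes with substituting $y$ for $x$ when $x$ is not free in $E$, which follows from \eqref{eq:subst}.

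\smallskip
\noindent\underline{Distribution}: By Lemma~\ref{lem:basic}(4), $E\To[B\to C]$ and $E\To[B]$ together imply $E\To[C]$. Applying $j_E$, we see that $(\B(B\to C))^E$ and $(\B B)^E$ together imply $(\B C)^E$.

\smallskip
\noindent\underline{L\"ob's axiom}: We need $\vdash j_E(E\To[\B B\to B])\To j_E(E\To[B])$, and this follows from Lemma~\ref{lem:lob}.

\smallskip
\noindent\underline{$\BF$, when $\CD\in\Delta$}: Let $x$ not be free in $E$. Then $(\forall x\B B)^E=\Pi x\,j_E(E\To[B])$. By Lemma~\ref{lem:shift}, this implies $j_E\Pi x((E\To[B])\vee E)$. By $\CD$, we get $j_E(\Pi x(E\To[B])\vee E)$, and hence $j_E(E\To\Pi x[B])$. By Lemma~\ref{lem:basic}(4), the last proposition is equivalent to $(\B\forall xB)^E$.

\smallskip
\noindent\underline{$\delta^{ts}$, for $\delta\in\Delta$ without $\vee$ and $\exists$}: Consider a substitution of modal formulas $B_P(\bar x)$ for the atoms $P(\bar x)$. For $\psi$ without $\vee$ and $\exists$, let $\psi'$ be the result of applying this substitution to $\psi^{ts}$. Let $\psi^\circ$ be the proposition obtained from $\psi$ by replacing $\to,\forall$ by $\To,\Pi$ and substituting $[B_P(\bar x)]$ for $P(\bar x)$. We have $\bot'=\bot$ and
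\[
P(\bar z)'=\Bp B_P(\bar z),\quad(\alpha\wedge\beta)'=\alpha'\wedge\beta',\quad(\alpha\to\beta)'=\Bp(\alpha'\to\beta'),\quad(\forall x\alpha)'=\Bp\forall x\alpha'.
\]
By induction on $\psi$, using \eqref{eq:subst} and Lemmas~\ref{lem:basic}(4) and~\ref{lem:persistent}, the formula $\psi'$ is persistent and $\vdash[\psi']\Iff\psi^\circ$. Since $\delta\in\Delta$, we have $\vdash\delta^\circ$. Therefore $\vdash[\delta']$.
\end{proof}

\subsection{Truth lemmas}

It remains to choose $\Gamma$ so that the interpretation undoes the translation of a given formula.

\begin{lem}[Truth Lemma for $\LD$]\label{lem:truthI}
In the intuitionistic setting, let $\Gamma$ list $\bot$ and the subformulas of $\varphi$. Then for every $\Gamma$-instance $\psi$, the formula $\psi^{ts}$ is persistent and $\vdash[\psi^{ts}]\leftrightarrow\psi$.
\end{lem}

\begin{proof}
We start with an observation about a modal formula $A$ and a $\Gamma$-instance $\psi$.
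\begin{itemize}
\item[$(\ast)$] If $\vdash A^E\leftrightarrow j_E\psi$ for all $\Gamma$-instances $E$, then $\vdash[A]\leftrightarrow\psi$, and so $A$ is persistent.
\end{itemize}
Indeed, $\psi$ implies each $j_{C_i}\psi$, and so it implies $[A]$. Conversely, by Lemma~\ref{lem:basic}(3), $[A]$ implies $A^\psi$. This is equivalent to $j_\psi\psi$, and so to $\psi$.

We now use induction on $\psi$, noting that the immediate subformulas of a $\Gamma$-instance are $\Gamma$-instances. If $\psi$ is an atom, then $\vdash[\psi]\leftrightarrow\psi$ by $(\ast)$, and Lemma~\ref{lem:persistent}(2) applies to $\psi^{ts}=\Bp\psi$. The cases of $\bot$ and $\wedge$ follow from Lemmas~\ref{lem:persistent} and~\ref{lem:basic}(4).

If $\psi$ is $\alpha\to\beta$ or $\forall x\alpha$, then $\psi^{ts}$ begins with $\Bp$ and so is persistent. By the same two lemmas, $[\psi^{ts}]$ is equivalent to $[\alpha^{ts}]\to[\beta^{ts}]$ or to $\forall x[\alpha^{ts}]$, respectively. By the inductive hypothesis, it is equivalent to $\psi$.

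If $\psi$ is $\alpha\vee\beta$ or $\exists x\alpha$, let $E$ be a $\Gamma$-instance, with $x$ chosen not free in $E$. By the inductive hypothesis, $(\psi^{ts})^E$ is equivalent to $j_E(j_E\alpha\vee j_E\beta)$ or to $j_E\exists x\,j_E\alpha$, respectively. In both cases it is equivalent to $j_E\psi$, and $(\ast)$ applies.
\end{proof}

\begin{lem}[Truth Lemma for $\MD$]\label{lem:truthM}
Let $A$ be built from atoms by $\bot,\to,\forall,\B$. In the modal setting, let $\Gamma$ list $\bot$ and the formulas $\B B$ for $B$ a subformula of $A$. Whenever $\B B$ and $E$ are $\Gamma$-instances,
\[
\vdash(B^s)^E\leftrightarrow h_E(B)\qquad\text{and}\qquad\vdash[B^s]\leftrightarrow\B B.
\]
\end{lem}

\begin{proof}
For a given $B$, the first equivalence for all $E$ implies the second. Indeed, by Lemma~\ref{lem:h}(5), $\B B$ implies each $h_{C_i}(B)$, and so, being open, it implies $[B^s]$. Conversely, $[B^s]$ implies $(B^s)^{\B B}$. This is equivalent to $h_{\B B}(B)$, and so to $\B B$.

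We prove the first equivalence by induction on $B$. For atoms it holds by definition. The cases of $\bot$, $\to$, and $\forall$ follow from Lemma~\ref{lem:h}(1), (2), and (3). Let $B=\B C$, so that $B^s=\Bp C^s$. By Lemma~\ref{lem:reflexive}, $(B^s)^E$ is equivalent to $j_E[C^s]$. By the inductive hypothesis, this is equivalent to $j_E\B C$, and so to $h_E(B)$ by Lemma~\ref{lem:h}(4).
\end{proof}

The following completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:faithful}
\begin{enumerate}
\item[]
\item If $\ND\vdash\varphi^{ts}$, then $\LD\vdash\varphi$.
\item If $\ND\vdash A^s$, then $\MD\vdash A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\Gamma$ as in Lemma~\ref{lem:truthI}. Theorem~\ref{thm:sound} gives $\LD\vdash[\varphi^{ts}]$, so $\LD\vdash\varphi$.

(2) Replacing $\wedge,\vee,\exists$ in $A$ by their classical definitions changes $A$ and $A^s$ only up to provable equivalence. So we may take $A$ and $\Gamma$ as in Lemma~\ref{lem:truthM}. Theorem~\ref{thm:sound} gives $\MD\vdash[A^s]$. Hence $\MD\vdash\B A$, and so $\MD\vdash A$.
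\end{proof}

\section{An extension of $\QI$ without modal companions}\label{sec:nocompanion}

In this section we show that Theorem~\ref{thm:main} does not hold for arbitrary $\Delta$. The idea is to write down an axiom that forbids definable infinite orders, and a hypothesis under which such an order can be defined in the modal language but not in the intuitionistic one.

\subsection{The logic}

Let $\mathsf L_0=\QI+\mathsf{KP}+\mathsf{Fin}$, where $\mathsf{KP}$ is the Kreisel--Putnam axiom
\[
(\neg p\to q\vee r)\to(\neg p\to q)\vee(\neg p\to r)
\]
and $\mathsf{Fin}$ is
\begin{multline*}
\forall x\forall y\forall z\big(R(x,y)\wedge R(y,z)\to R(x,z)\big)\wedge\exists xX(x)\wedge\forall x\big(X(x)\to\exists y(X(y)\wedge R(x,y))\big)\\
\to\exists x(X(x)\wedge R(x,x))\vee p\vee\neg p.
\end{multline*}
The disjuncts $p\vee\neg p$ serve only to make $\mathsf L_0$ a sublogic of classical logic.

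Write $U(x)$ for $\neg P(x)$. Let $\beta$ be the conjunction of the universal closures of
\begin{itemize}
\item[(B1)] $\exists yS(x,y)$;
\item[(B2)] $S(x,y)\wedge(U(y)\to U(x))\to U(x)$;
\item[(B3)] $S(x,y)\wedge S(x',y')\wedge(U(y')\to U(y))\wedge U(x')\to U(x)\vee U(y)$;
\item[(B4)] $\exists x\big(P(x)\to\forall y\forall z(S(y,z)\to U(z))\big)$.
\end{itemize}
Finally, let $\theta$ be the sentence $\beta\to\exists xU(x)\vee p\vee\neg p$.

\subsection{Underivability of $\theta$}

Let $W$ consist of $\NN$ and its nonempty finite subsets, ordered by reverse inclusion, with constant domain $\NN$. For $F\in W$ put
\[
F\vDash P(n)\text{ iff }F=\{n\},\qquad F\vDash S(m,n)\text{ iff }n=m+1,\qquad F\vDash p\text{ iff }F=\{0\},
\]
and let all other atoms be false everywhere. This is an intuitionistic model on an infinite analogue of the Medvedev frames.

By \emph{definable} we mean first-order definable in $\NN$ with zero and successor. This structure has quantifier elimination \cite[\S 3.1]{End01}. Once the other variables are fixed, an atomic formula holds of no $y$, of one $y$, or of all $y$. Consequently:
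\begin{itemize}
\item[$(\dagger)$] For each definable relation $T(y,\bar z)$ there is $n$ such that each set $\{b\mid T(b,\bar c)\}$ has at most $n$ elements or omits at most $n$ elements of $\NN$.
\end{itemize}

The bound $k$ in the next lemma is known in team semantics as finite coherence (see \cite{CG22}). The argument for $\exists$ is the usual proof that $(\dagger)$ excludes the finite cover property of model theory.

\begin{lem}\label{lem:definable}
Let $\varphi(\bar x)$ be an intuitionistic formula.
\begin{enumerate}
\item There are $k\ge1$ and a definable relation $T_\varphi(\bar x,z_1,\dots,z_k)$ such that, for all finite $F\in W$ and all $\bar a$,
\[
F\nvDash\varphi(\bar a)\quad\text{iff}\quad T_\varphi(\bar a,\bar c)\text{ for some }\bar c\in F^k.
\]
\item For each $F\in W$, the relation $\{\bar a\mid F\vDash\varphi(\bar a)\}$ is definable.
\end{enumerate}
\end{lem}

\begin{proof}
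(1) We use induction on $\varphi$ and suppress $\bar x$. For $P(x)$, $S(x,y)$, and $p$, take $z_1\ne x$, $y\ne x+1$, and $z_1\ne0$, respectively. For $\bot$ and the other atoms, take the total relation. For $\psi\wedge\xi$ and $\psi\vee\xi$, take $T_\psi(\bar z)\vee T_\xi(\bar z')$ and $T_\psi(\bar z)\wedge T_\xi(\bar z')$, respectively, with $\bar z$ and $\bar z'$ disjoint. For $\forall y\psi$, take $\exists yT_\psi$, as the domain is constant.

Suppose $F\nvDash\psi\to\xi$. Then some world $F'\subseteq F$ forces $\psi$ but not $\xi$. Choose $\bar c$ in $F'$ with $T_\xi(\bar c)$. The set of entries of $\bar c$ is again a world that forces $\psi$ but not $\xi$. So we may let $T_{\psi\to\xi}(\bar z)$ say that $T_\xi(\bar z)$ holds and that no tuple formed from the entries of $\bar z$ satisfies $T_\psi$.

Finally, $F\nvDash\exists y\psi$ iff the finitely many sets $\{b\mid T_\psi(b,\bar c)\}$, for $\bar c$ in $F$, cover $\NN$. Let $n$ be given by $(\dagger)$. If these sets cover $\NN$, then one of them is infinite and so omits at most $n$ elements. Hence $n+1$ of them already cover $\NN$. So we may take $\forall y\bigvee_{i=0}^{n}T_\psi(y,\bar z_i)$.

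(2) For finite $F$ this follows from (1), since every number is definable. For $F=\NN$ we use induction on $\varphi$. The atoms are clear, and $\wedge,\vee,\forall,\exists$ are evaluated classically at $\NN$. The world $\NN$ forces $\psi\to\xi$ iff $\NN\vDash\psi$ implies $\NN\vDash\xi$ and all finite worlds force $\psi\to\xi$. By (1), the last condition is $\neg\exists\bar z\,T_{\psi\to\xi}$.
\end{proof}

\begin{lem}\label{lem:underivable}
$\mathsf L_0\nvdash\theta$.
\end{lem}

\begin{proof}
We first check that all substitution instances of the axioms of $\mathsf L_0$ hold in the model. For $\Cas$ this is Lemma~\ref{lem:noetherian}. For $\mathsf{KP}$, note that a world forces $\neg\psi$ iff none of its singletons forces $\psi$. So if $F_1,F_2\subseteq F$ force $\neg\psi$ and $F_i\nvDash\xi_i$, then the world $F_1\cup F_2\subseteq F$ forces $\neg\psi$ but not $\xi_1\vee\xi_2$.

Suppose a world $F$ forces the antecedent of an instance of $\mathsf{Fin}$, for some values of the parameters. Let $X$ and $R$ denote the relations forced at $F$ by the substituted formulas. They are definable by Lemma~\ref{lem:definable}(2). The relation $R$ is transitive, and there are $a_0,a_1,\ldots\in X$ with $R(a_i,a_l)$ for $i<l$. Suppose that $R(a_i,a_i)$ fails for every $i$. Then $R(a_i,a_l)$ holds iff $i<l$, and the $a_i$ are distinct. So $\{b\mid R(b,a_l)\}$ has at least $l$ elements and infinite complement. For large $l$ this contradicts $(\dagger)$. Thus $F$ forces the consequent.

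It remains to refute $\theta$. We have $F\vDash U(n)$ iff $n\notin F$. By considering the world $\{n\}$, we see that $F\vDash U(m)\to U(n)$ iff $n\notin F$ or $m=n$. Now (B1) is clear, (B2) holds because $x+1\ne x$, and (B3) holds because the successor function is injective. For (B4) take $x=0$: only $\{0\}$ forces $P(0)$, and it forces $U(z)$ for all $z\ge1$. So $\NN\vDash\beta$. But $\NN$ forces none of $\exists xU(x)$, $p$, and $\neg p$.
\end{proof}

\subsection{Derivability of $\theta^t$}

\begin{lem}\label{lem:derivable}
$\QS+\{\Cas^t,\mathsf{KP}^t,\mathsf{Fin}^t\}\vdash\theta^t$.
\end{lem}

\begin{proof}
Suppose not. Theorem~\ref{thm:standard}(2) gives a Kripke model of this logic with a world $w_0$ at which $\beta^t$ holds, while $(\exists xU(x))^t$ and $(p\vee\neg p)^t$ fail. From now on all worlds lie above $w_0$, so they satisfy the translations of (B1)--(B4). By Lemma~\ref{lem:transfer}, the laws of $\mathsf L_0$ hold in the model for open formulas. Put $\bS(x,y)=\B S(x,y)$ and $\bU(x)=U(x)^t=\B\neg\B P(x)$, and define
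\[
G=\forall x\forall y\big(\bS(x,y)\wedge\bU(x)\to\bU(y)\big),\qquad x\preceq y\ =\ \B\big(G\wedge\bU(x)\to\bU(y)\big).
\]
The formulas $\bS$, $\bU$, and $\preceq$ are open, so their truth is preserved upward. This need not be so for $G$. At every world, $\preceq$ is reflexive and transitive and contains $\bS$.

\begin{claim*}
If $w\vDash\bS(a,b)\wedge\bS(b,c)\wedge(c\preceq b)$, then $w\vDash(b\preceq a)\vee\bU(b)$.
\end{claim*}

Let $E$ be $(b\preceq a)\vee\bU(b)$, and suppose $w\nvDash E$. Lemma~\ref{lem:shift}, applied to the theorem $j_E(\bU(z)\vee(\bU(z)\To E))$, shows that
\[
w\vDash j_E\Pi z\big(\bU(z)\vee(\bU(z)\To E)\vee E\big).
\]
As $w\nvDash E$, there is $v\ge w$ at which the formula under $j_E$ holds and $E$ fails. Since $v\nvDash b\preceq a$, there is $u\ge v$ with
\[
u\vDash G\wedge\bU(b)\wedge\neg\bU(a).
\]
Note that $u\nvDash b\preceq a$, and that both $\bU(a)$ and $\bU(b)$ fail at $v$.

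We show that for every $e\in D_v$,
\begin{equation}\label{eq:onepoint}
\text{if } v\nvDash\bU(e)\text{ and }u\vDash\bU(e),\text{ then }v\vDash\bU(e)\To\bU(b).
\end{equation}
By the choice of $v$, we have $v\vDash\bU(e)\To E$. Since $\bU(e)$ is the translation of a negation, $\mathsf{KP}$ gives $v\vDash\bU(e)\To(b\preceq a)$ or $v\vDash\bU(e)\To\bU(b)$. The world $u$ rules out the first alternative, which proves \eqref{eq:onepoint}.

Next, $v\vDash G$. Otherwise $v\vDash\bS(d,e)\wedge\bU(d)\wedge\neg\bU(e)$ for some $d,e\in D_v$. From $u\vDash G$ we get $u\vDash\bU(e)$, so $v\vDash\bU(e)\To\bU(b)$ by \eqref{eq:onepoint}. Then (B3), with $a,b,d,e$ for $x,y,x',y'$, gives $v\vDash\bU(a)\vee\bU(b)$, a contradiction.

Also, $v\vDash\bU(c)$. Indeed, $u\vDash G\wedge\bS(b,c)\wedge\bU(b)$ gives $u\vDash\bU(c)$. If $v\nvDash\bU(c)$, then $v\vDash\bU(c)\To\bU(b)$ by \eqref{eq:onepoint}, and (B2) gives $v\vDash\bU(b)$, a contradiction.

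Thus $v\vDash G\wedge\bU(c)\wedge\neg\bU(b)$, contrary to $w\vDash c\preceq b$. This proves the Claim.

\smallskip
We now apply $\mathsf{Fin}$ to the open formulas
\[
R(x,y)=\exists z\big(\bS(x,z)\wedge z\preceq y\big),\qquad X(x)=\big(R(x,x)\To\exists z\bU(z)\big).
\]
We check its three premises at $w_0$. First, $R$ is transitive at every world, because $\preceq$ is transitive and contains $\bS$.

Second, let $a\in D_{w_0}$ witness (B4). We show that $w_0\vDash X(a)$. Suppose $w\vDash\bS(a,b)\wedge(b\preceq a)$. If $w\nvDash\bU(a)$, then $v\vDash\B P(a)$ for some $v\ge w$. By (B4), $v\vDash\bU(e)$ whenever $v\vDash\bS(d,e)$. Hence $v\vDash G\wedge\bU(b)$, and so $v\vDash\bU(a)$, which contradicts $v\vDash\B P(a)$. Therefore $w\vDash\exists z\bU(z)$.

Third, let $w\vDash X(a)$ for an arbitrary $a\in D_w$. By (B1) there is $b\in D_w$ with $w\vDash\bS(a,b)$, and then $w\vDash R(a,b)$. To see that $w\vDash X(b)$, let $v\ge w$ and $v\vDash R(b,b)$. By the Claim, $v\vDash b\preceq a$ or $v\vDash\bU(b)$. In the first case $v\vDash R(a,a)$, and $X(a)$ applies. So $v\vDash\exists z\bU(z)$ in both cases.

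Since $(p\vee\neg p)^t$ fails at $w_0$, the axiom $\mathsf{Fin}$ yields $w_0\vDash X(a)\wedge R(a,a)$ for some $a$. Hence $w_0\vDash\exists z\bU(z)$, contrary to the choice of $w_0$.
\end{proof}

\begin{theorem}\label{thm:nocompanion}
The finitely axiomatized logic $\mathsf L_0$ lies between $\QI$ and classical predicate logic and has no modal companion.
\end{theorem}

\begin{proof}
The axioms of $\mathsf L_0$ are classically valid. A modal companion of $\mathsf L_0$ would contain their translations, and so would prove $\theta^t$ by Lemma~\ref{lem:derivable}. Then $\mathsf L_0\vdash\theta$, contradicting Lemma~\ref{lem:underivable}.
\end{proof}

\begin{remark}
The example uses several variables, so it does not decide whether every monadic superintuitionistic logic has a modal companion (see \cite[\S 3]{BC24}). We also do not know whether $\QG$ is the greatest modal companion of $\QI$, as it is in the monadic case \cite{BC25b}.
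\end{remark}

\begin{thebibliography}{99}

\bibitem{BBI23} G.~Bezhanishvili, K.~Brantley, and J.~Ilin. Monadic intuitionistic and modal logics admitting provability interpretations. \emph{J. Symb. Log.}, 88(1):427--467, 2023.

\bibitem{BC24} G.~Bezhanishvili and L.~Carai. Failure of Esakia's theorem in the monadic setting. arXiv:2409.05607, 2024.

\bibitem{BC25a} G.~Bezhanishvili and L.~Carai. Failure of the Blok--Esakia Theorem in the monadic setting. \emph{Ann. Pure Appl. Logic}, 176(4), 2025. arXiv:2405.09401.

\bibitem{BC25b} G.~Bezhanishvili and L.~Carai. Esakia's theorem for the amended monadic intuitionistic calculus. arXiv:2512.18111, 2025.

\bibitem{BK24} G.~Bezhanishvili and M.~Khan. The monadic Grzegorczyk logic. arXiv:2412.10854, 2024.

\bibitem{BK25} G.~Bezhanishvili and M.~Khan. Finite axiomatization of $\mathbf{Grz}\times\mathbf{S5}$ and $\mathbf{GL}\times\mathbf{S5}$. arXiv:2512.09381, 2025.

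\bibitem{Boo93} G.~Boolos. \emph{The Logic of Provability}. Cambridge University Press, 1993.

\bibitem{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{CG22} I.~Ciardelli and G.~Grilletti. Coherence in inquisitive first-order logic. \emph{Ann. Pure Appl. Logic}, 173, 2022.

\bibitem{End01} H.~B. Enderton. \emph{A Mathematical Introduction to Logic}. Academic Press, second edition, 2001.

\bibitem{Esa98} L.~Esakia. Quantification in intuitionistic logic with provability smack. \emph{Bull. Sect. Logic}, 27:26--28, 1998.

\bibitem{EJP00} L.~Esakia, M.~Jibladze, and D.~Pataraia. Scattered toposes. \emph{Ann. Pure Appl. Logic}, 103:97--107, 2000.

\bibitem{FF86} R.~C. Flagg and H.~Friedman. Epistemic and intuitionistic formal systems. \emph{Ann. Pure Appl. Logic}, 32:53--60, 1986.

\bibitem{GSS09} D.~M. Gabbay, V.~B. Shehtman, and D.~P. Skvortsov. \emph{Quantification in Nonclassical Logic, Vol.~1}. Elsevier, 2009.

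\bibitem{HC96} G.~E. Hughes and M.~J. Cresswell. \emph{A New Introduction to Modal Logic}. Routledge, 1996.

\bibitem{Ino92} T.~Inou\'e. Flagg and Friedman's translation is not faithful. \emph{Z. Math. Logik Grundlag. Math.}, 38:551--554, 1992.

\bibitem{Jap90} G.~Japaridze. Decidable and enumerable predicate logics of provability. \emph{Studia Logica}, 49:7--21, 1990.

\bibitem{Mon84} F.~Montagna. The predicate modal logic of provability. \emph{Notre Dame J. Formal Logic}, 25:179--189, 1984.

\bibitem{Ono87} H.~Ono. Some problems in intermediate predicate logics. \emph{Rep. Math. Logic}, 21:55--67, 1987.

\bibitem{RS63} H.~Rasiowa and R.~Sikorski. \emph{The Mathematics of Metamathematics}. PWN, Warsaw, 1963.

\bibitem{Sol76} R.~M. Solovay. Provability interpretations of modal logic. \emph{Israel J. Math.}, 25:287--304, 1976.

\bibitem{TvD88} A.~S. Troelstra and D.~van Dalen. \emph{Constructivism in Mathematics, Vol.~I}. North-Holland, 1988.

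\end{thebibliography}

\end{document}
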